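\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The operator-valued Coifman--Meyer theorem]{A short proof of the operator-valued Coifman--Meyer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Coifman--Meyer theorem of Di Plinio and Ou for operator-valued bilinear multipliers on UMD spaces, in the whole range of exponents and at the endpoint $L^1\times L^1\to L^{1/2,\infty}$. The only singular integral estimate we quote is the linear Mihlin theorem for scalar symbols. A quadratic identity among the three frequencies controls the dual form by two square functions and the third function itself, so no Rademacher maximal function is needed. One distributional inequality and duality then give the remaining bounds.
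\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the operator-valued Coifman--Meyer theorem of Di Plinio and Ou \cite[Theorem 1]{DO} directly from the linear theory. Their result joins the scalar bilinear multiplier theorem of Coifman--Meyer \cite{CM}, Kenig--Stein \cite{KS} and Grafakos--Torres \cite{GT} with the operator-valued linear theorem of Weis \cite{Weis}. The following is a typical case.

\begin{corollary}\label{cor}
Let $\X$ be a complex UMD space and $\mathsf m\in C^5(\R^2\setminus\{0\};\mathcal L(\X))$. Suppose that the operators $|\xi|^{|\alpha|}\partial^\alpha \mathsf m(\xi)$, $\xi\ne0$, $|\alpha|\le5$, form an $\RR$-bounded set. Then
\[
(f_1,f_2)\mapsto\int_{\R^2}\mathsf m(\xi)[\widehat f_1(\xi_1)]\,\widehat f_2(\xi_2)\,\e^{2\pi i x(\xi_1+\xi_2)}\dd\xi
\]
is bounded from $L^{p_1}(\R;\X)\times L^{p_2}(\R)$ to $L^r(\R;\X)$ when $1<p_1,p_2\le\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}>0$, and from $L^1(\R;\X)\times L^1(\R)$ to $L^{1/2,\infty}(\R;\X)$.
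\end{corollary}

\subsection{The theorem and its earlier proofs}
The general statement, Theorem \ref{main} below, concerns three UMD spaces $\X_j$ and a symbol $m$ on the plane
\[
\Gamma=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\},
\]
whose values are trilinear forms on $\X_1\times\X_2\times\X_3$. It asserts the same estimates for the three bilinear operators dual to
\begin{equation}\label{form}
\Lambda_m(f_1,f_2,f_3)=\int_\Gamma m(\xi)\big[\widehat f_1(\xi_1),\widehat f_2(\xi_2),\widehat f_3(\xi_3)\big]\dd\xi .
\end{equation}

The proof in \cite{DO} goes through model paraproducts, a Banach-valued version of the outer $L^p$ spaces of Do and Thiele \cite{DT}, and two families of Carleson embeddings. It also assumes that the spaces have a nontangential Rademacher maximal function (RMF) property. Di Plinio, Li, Martikainen and Vuorinen removed the RMF assumption, first for scalar kernels \cite{DLMV1} and then in a bilinear operator-valued $T(1)$ theorem \cite{DLMV2}. The latter is the closest work to ours. It covers much more than multipliers, and it proceeds through a representation theorem on random dyadic grids, estimates for operator-valued shifts and paraproducts, and sparse bounds. Both the absence of RMF in Theorem \ref{main} and the form of $\RR$-boundedness that we use are due to \cite{DLMV2}. Our contribution is the proof, which needs none of these tools.

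\subsection{The present argument}
There are two steps. The first rests on the identity
\begin{equation}\label{identity}
|\xi|^2=-2(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1),\qquad \xi\in\Gamma.
\end{equation}
It splits $m$ into three terms, each with cancellation in two of the variables. We expand each dyadic piece of such a term as a Fourier integral in those two variables only, and leave the remaining function untouched. H\"older's inequality and the linear Mihlin theorem then give the open Banach range. The second step is a Calder\'on--Zygmund decomposition, arranged to produce a single distributional inequality. This inequality contains the weak endpoint, and integrating it gives the strong bounds.

Several ingredients are classical. Separating variables by a Fourier expansion of the symbol goes back to \cite{CM}. The identity \eqref{identity} is the product rule for $(f_1f_2f_3)''$, and semigroup versions of that rule are familiar in the study of paraproducts; see for example \cite{CDKS}. The second step follows the endpoint arguments of \cite{KS,GT} and the usual proof of the Marcinkiewicz interpolation theorem \cite[Chapters I--II]{Stein}.

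\subsection*{Why RMF does not appear}
In a paraproduct one function is averaged at every scale, and RMF serves to control the resulting family of averages. But if $|\xi_1|,|\xi_2|\lesssim 2^k$ and $\xi\in\Gamma$, then $|\xi_3|\lesssim2^k$ automatically, so there is no need to average $f_3$. The $\RR$-boundedness assumption is therefore tested only against the single vector $f_3(x)$. Other ways of avoiding $\RR$-bounds for averages are found in the dyadic arguments of \cite[Section 6]{HLP} and \cite{DLMV1,DLMV2}, and in the integration by parts of Amenta and Uraltsev \cite{AU}.

\subsection*{Structure}
Section \ref{secR} sets out the assumption on the symbol and the one consequence of it that we need. Section \ref{secT} states the two steps as Propositions \ref{banach} and \ref{distr}, and Section \ref{secM} deduces the theorem from them. The propositions are proved in Sections \ref{secB} and \ref{secD}.

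\section{$\RR$-boundedness}\label{secR}

Throughout, $\X_1,\X_2,\X_3$ are complex UMD spaces, and $\mathcal B$ is the Banach space of bounded trilinear forms on their product. We write $\|\cdot\|_p$ for Bochner norms on $\R$, and $\Sch(\X)$ for the finite sums of scalar Schwartz functions times vectors of $\X$. The Fourier transform is $\widehat f(t)=\int f(x)\e^{-2\pi ixt}\dd x$. With independent random signs $\eps_k$, the norm of a finite sequence of vectors is
\[
\|(e^k)\|_{\Rad}=\Big(\E\Big\|\sum_k\eps_ke^k\Big\|^2\Big)^{1/2}.
\]

We use the Hardy--Littlewood maximal theorem and the following standard facts about a UMD space $\X$ and an exponent $1<q<\infty$; see \cite{HNVW}.
\begin{itemize}
\item[(a)] (Kahane--Khintchine) $\|(e^k)\|_{\Rad}^q\lesssim_q\E\|\sum_k\eps_ke^k\|^q$.
\item[(b)] (Mihlin's theorem in UMD spaces \cite{McC,Bou}) If $a\in C^1(\R\setminus\{0\})$ is a \emph{scalar} function, the Fourier multiplier $a(D)$ has norm on $L^q(\R;\X)$ at most $C_{q,\X}\sup_{t\ne0}\big(|a(t)|+|ta'(t)|\big)$.
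\item[(c)] $\X$ is reflexive, $\X'$ is UMD, and $L^q(\R;\X)'=L^{q'}(\R;\X')$.
\end{itemize}

\subsection{Families of trilinear forms}
Following \cite{DLMV2}, for $\mathcal M\subset\mathcal B$ we let $\RR_0(\mathcal M)$ be the least $C$ such that
\begin{equation}\label{R0}
\Big|\sum_kB_k[e_1^k,e_2^k,e_3]\Big|\le C\,\|(e_1^k)\|_{\Rad}\|(e_2^k)\|_{\Rad}\|e_3\|
\end{equation}
for all finite sequences $B_k\in\mathcal M$, $e_j^k\in\X_j$ and all $e_3\in\X_3$, and such that the same holds with the fixed vector in the first or in the second slot.

\begin{remark}\label{compare}
The constant $\RR_{\X_1,\X_2,\X_3}(\mathcal M)$ of \cite{DO} is defined relative to a form $\mathsf{id}\in\mathcal B$ of norm at most $1$. In that definition the third vector in \eqref{R0} may depend on $k$, and $\|e_3\|$ is replaced by the $\RR$-bound of the bilinear forms $\mathsf{id}[\cdot,\cdot,e_3^k]$. When all $e_3^k$ equal $e_3$, this $\RR$-bound is at most $\|e_3\|$, because
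\[
\Big|\sum_k\mathsf{id}[e_1^k,e_2^k,e_3]\Big|
=\Big|\E\,\mathsf{id}\Big[\sum_k\eps_ke_1^k,\sum_k\eps_ke_2^k,e_3\Big]\Big|
\le\|(e_1^k)\|_{\Rad}\|(e_2^k)\|_{\Rad}\|e_3\|.
\]
The other two slots are alike. Hence $\RR_0(\mathcal M)\le\RR_{\X_1,\X_2,\X_3}(\mathcal M)$.
\end{remark}

\subsection{Symbols}
We use $(\xi_1,\xi_2)$ as coordinates on $\Gamma$. Thus $\mathrm d\xi=\mathrm d\xi_1\,\mathrm d\xi_2$ and $u\cdot\xi=u_1\xi_1+u_2\xi_2$ for $u\in\R^2$, while $|\xi|$ is the norm of $\R^3$. Our assumption is that $m\in C^5(\Gamma\setminus\{0\};\mathcal B)$ and
\begin{equation}\label{hyp}
A:=\max_{|\alpha|\le5}\RR_0\big(\{|\xi|^{|\alpha|}\partial^\alpha m(\xi):\xi\in\Gamma\setminus\{0\}\}\big)<\infty .
\end{equation}
Permuting the indices $1,2,3$ preserves $\mathrm d\xi$. It changes $A$ by at most an absolute factor, since the new derivatives are fixed linear combinations of the old ones. We may therefore argue by symmetry.

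In all proofs we normalize $A\le1$. Implicit constants may depend on the exponents, on the UMD constants and on fixed cutoff functions.

\begin{lemma}\label{decay}
For $\eta\in C_c^\infty(\Gamma\setminus\{0\})$, $k\in\mathbb Z$ and $u\in\R^2$, put
\[
c_k^\eta(u)=\int_\Gamma m(2^k\xi)\,\eta(\xi)\,\e^{2\pi iu\cdot\xi}\dd\xi\in\mathcal B.
\]
Then for all finite sequences $e_1^k\in\X_1$, $e_2^k\in\X_2$ and all $e_3\in\X_3$,
\[
\Big|\sum_kc_k^\eta(u)[e_1^k,e_2^k,e_3]\Big|\lesssim_\eta(1+|u|)^{-5}\,\|(e_1^k)\|_{\Rad}\|(e_2^k)\|_{\Rad}\|e_3\|.
\]
In particular, $\|c_k^\eta(u)\|_{\mathcal B}\lesssim_\eta(1+|u|)^{-5}$.
\end{lemma}

\begin{proof}
Let the three norms on the right equal $1$, and consider the scalar function $h(\xi)=\sum_km(2^k\xi)[e_1^k,e_2^k,e_3]$. For $|\alpha|\le5$, assumption \eqref{hyp} gives
\[
|\xi|^{|\alpha|}|\partial^\alpha h(\xi)|=\Big|\sum_k|2^k\xi|^{|\alpha|}(\partial^\alpha m)(2^k\xi)[e_1^k,e_2^k,e_3]\Big|\le1.
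\]
So $h\eta$ has fixed compact support and $C^5$ norm $O_\eta(1)$. The sum to be estimated is $\int h(\xi)\eta(\xi)\e^{2\pi iu\cdot\xi}\dd\xi$, and integration by parts gives the claim.
\end{proof}

\section{The truncated multipliers}\label{secT}

For $f_j\in\Sch(\X_j)$, define the $\X_3'$-valued function
\begin{equation}\label{op}
T_m(f_1,f_2)(x)=\int_\Gamma m(\xi)\big[\widehat f_1(\xi_1),\widehat f_2(\xi_2),\cdot\,\big]\,\e^{2\pi ix(\xi_1+\xi_2)}\dd\xi,
\end{equation}
so that $\Lambda_m(f_1,f_2,f_3)=\int\langle T_m(f_1,f_2),f_3\rangle\dd x$. Fix a radial function $\chi\in C_c^\infty(\Gamma)$, supported in $\{\frac12\le|\xi|\le2\}$, with $\chi\ge0$ and $\sum_{k\in\mathbb Z}\chi(2^{-k}\xi)=1$ for $\xi\ne0$. For $L\in\mathbb N$ put
\[
m_L(\xi)=\sum_{|k|\le L}m(\xi)\chi(2^{-k}\xi).
\]
The next two estimates are uniform in $L$.

\begin{proposition}\label{banach}
If $1<q_1,q_2,q_3<\infty$ and $\frac1{q_1}+\frac1{q_2}+\frac1{q_3}=1$, then for $f_j\in\Sch(\X_j)$,
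\[
|\Lambda_{m_L}(f_1,f_2,f_3)|\lesssim\|f_1\|_{q_1}\|f_2\|_{q_2}\|f_3\|_{q_3}.
\]
\end{proposition}

Below, $Mf$ is the ordinary uncentered Hardy--Littlewood maximal function of the scalar function $\|f(\cdot)\|$.

\begin{proposition}\label{distr}
If $2<q<\infty$, then for $f_j\in\Sch(\X_j)$,
\begin{equation}\label{key}
\big|\{\|T_{m_L}(f_1,f_2)\|>1\}\big|\lesssim\sum_{j=1}^2\int_\R\min(1,Mf_j)^q\dd x.
\end{equation}
\end{proposition}

\section{The multiplier theorem}\label{secM}

For a permutation $\sigma$ of $\{1,2,3\}$, let $T_m^\sigma$ be the bilinear operator for which $\Lambda_m(f_1,f_2,f_3)$ is the pairing of $T_m^\sigma(f_{\sigma(1)},f_{\sigma(2)})$ with $f_{\sigma(3)}$. By Remark \ref{compare}, the following statement contains \cite[Theorem 1]{DO}.

\begin{theorem}\label{main}
Let $\X_1,\X_2,\X_3$ be UMD spaces and let $m$ satisfy \eqref{hyp}. Then every $T_m^\sigma$ has bounded bilinear extensions
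\[
L^{p_1}(\R;\X_{\sigma(1)})\times L^{p_2}(\R;\X_{\sigma(2)})\to L^r(\R;\X_{\sigma(3)}')
\]
for $1<p_1,p_2\le\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}>0$, and
\[
L^{1}(\R;\X_{\sigma(1)})\times L^{1}(\R;\X_{\sigma(2)})\to L^{\frac12,\infty}(\R;\X_{\sigma(3)}').
\]
Their norms are at most $CA$, where $C$ depends only on $p_1,p_2$ and the UMD constants.
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $T_m$. Since $m$ is bounded, dominated convergence in \eqref{op} shows that $T_{m_L}(f_1,f_2)\to T_m(f_1,f_2)$ pointwise. By Fatou's lemma, \eqref{key} holds for $T_m$ as well.

Let $1\le p_1,p_2<\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}$, and fix $q>\max(2,p_1,p_2)$. Take $f_j\in\Sch(\X_j)$ with $\|f_j\|_{p_j}=1$. Applying \eqref{key} to the functions $s^{-1/p_j}f_j$ gives
\begin{equation}\label{scaled}
\big|\{\|T_m(f_1,f_2)\|^r>s\}\big|\lesssim\sum_{j=1}^2\int_\R\min(1,s^{-1/p_j}Mf_j)^q\dd x,\qquad s>0.
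\end{equation}
If $p_1,p_2>1$, integrate \eqref{scaled} in $s$. Since $\int_0^\infty\min(1,s^{-1/p}a)^q\dd s=\frac q{q-p}a^p$ for $a\ge0$ and $p<q$, we get
\[
\|T_m(f_1,f_2)\|_r^r\lesssim\|Mf_1\|_{p_1}^{p_1}+\|Mf_2\|_{p_2}^{p_2}\lesssim1.
\]
If $p_1=p_2=1$, the weak $(1,1)$ bound for $M$ shows that the right side of \eqref{scaled} is
\[
\sum_{j=1}^2\int_0^1qt^{q-1}|\{Mf_j>st\}|\dd t\lesssim\frac1s,
\]
which is the $L^{1/2,\infty}$ estimate. In both cases $T_m$ extends by density.

It remains to treat one infinite exponent, say $p_2=\infty$ and $1<p_1=r<\infty$. By what we have proved, the operator $\widetilde T$ dual to $\Lambda_m$ in the second slot maps $L^r(\R;\X_1)\times L^{r'}(\R;\X_3)$ to $L^1(\R;\X_2')$. For $f_1\in L^r(\R;\X_1)$ and $f_2\in L^\infty(\R;\X_2)$, the functional
\[
f_3\mapsto\int_\R\langle\widetilde T(f_1,f_3),f_2\rangle\dd x
\]
on $L^{r'}(\R;\X_3)$ therefore has norm $\lesssim\|f_1\|_r\|f_2\|_\infty$. By (c) it is represented by an element of $L^r(\R;\X_3')$, which equals $T_m(f_1,f_2)$ when $f_j\in\Sch(\X_j)$. This is the required extension.
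\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply the theorem to $(\X,\mathbb C,\X')$ and
\[
m(\xi)[e,z,e']=z\langle\mathsf m(\xi_1,\xi_2)e,e'\rangle.
\]
Operators $U_k$ from an $\RR$-bounded set satisfy $|\sum_k\langle U_ke^k,y^k\rangle|\lesssim\|(e^k)\|_{\Rad}\|(y^k)\|_{\Rad}$ for $e^k\in\X$, $y^k\in\X'$. This is \eqref{R0} with the scalar slot fixed. The other two cases follow by attaching the scalars to the fixed vector, since $\|(z^ke)\|_{\Rad}=\|(z^k)\|_{\Rad}\|e\|$. Finally, $|\xi|\sim|(\xi_1,\xi_2)|$ on $\Gamma$, and bounded scalar factors preserve $\RR$-boundedness by Kahane's contraction principle.
\end{proof}

\section{Proof of Proposition \ref{banach}}\label{secB}

Choose $\psi\in C_c^\infty(\R)$ with $\psi(t)=t$ for $|t|\le2$, and put $\eta(\xi)=-2\chi(\xi)/|\xi|^2$. By \eqref{identity},
\[
\chi(\xi)=\eta(\xi)\sum_{1\le i<j\le3}\psi(\xi_i)\psi(\xi_j).
\]
Accordingly $m_L$ is a sum of three symbols, and by symmetry it is enough to consider
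\[
\mu(\xi)=\sum_{|k|\le L}m(\xi)\,\eta(2^{-k}\xi)\,\psi(2^{-k}\xi_1)\psi(2^{-k}\xi_2).
\]
For $v\in\R$, let
\[
\psi_v(t)=\psi(t)\e^{-2\pi ivt},\qquad P_k^v=\psi_v(2^{-k}D),\qquad S^vf(x)=\big\|(P_k^vf(x))_{|k|\le L}\big\|_{\Rad}.
\]
Fourier inversion gives $m(\xi)\eta(2^{-k}\xi)=\int c_k^\eta(u)\e^{-2\pi i2^{-k}u\cdot\xi}\dd u$, that is,
\[
\mu(\xi)=\int_{\R^2}\sum_{|k|\le L}c_k^\eta(u)\,\psi_{u_1}(2^{-k}\xi_1)\,\psi_{u_2}(2^{-k}\xi_2)\dd u.
\]
For a constant symbol $B$, the form \eqref{form} is $\int B[f_1(x),f_2(x),f_3(x)]\dd x$. Hence
\[
\Lambda_\mu(f_1,f_2,f_3)=\int_{\R^2}\int_\R\sum_{|k|\le L}c_k^\eta(u)\big[P_k^{u_1}f_1(x),P_k^{u_2}f_2(x),f_3(x)\big]\dd x\dd u.
\]
The third argument does not depend on $k$. So Lemma \ref{decay} applies at each $(u,x)$, and H\"older's inequality in $x$ yields
\begin{equation}\label{holder}
|\Lambda_\mu(f_1,f_2,f_3)|\lesssim\|f_3\|_{q_3}\int_{\R^2}\frac{\|S^{u_1}f_1\|_{q_1}\|S^{u_2}f_2\|_{q_2}}{(1+|u|)^5}\dd u.
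\end{equation}

Since $\psi$ has compact support and $\psi(0)=0$, there is a fixed $R$ such that
\[
|\psi_v(t)|+|t\psi_v'(t)|\lesssim(1+|v|)\,|t|\,\mathbf 1_{[-R,R]}(t).
\]
Summing a geometric series, we see that for every choice of signs the scalar symbol $a(t)=\sum_{|k|\le L}\eps_k\psi_v(2^{-k}t)$ satisfies $|a(t)|+|ta'(t)|\lesssim1+|v|$. By (a), Fubini's theorem and (b),
\[
\|S^vf_j\|_{q_j}\lesssim\Big(\E\Big\|\sum_{|k|\le L}\eps_kP_k^vf_j\Big\|_{q_j}^{q_j}\Big)^{1/q_j}\lesssim(1+|v|)\|f_j\|_{q_j}.
\]
Inserting this in \eqref{holder} finishes the proof, as $(1+|u|)^{-3}$ is integrable on $\R^2$. \qed

\section{Proof of Proposition \ref{distr}}\label{secD}

\subsection{The kernel}
Write $T=T_{m_L}$. Then
\begin{equation}\label{kernel}
T(f_1,f_2)(x)=\int_{\R^2}K(x-y_1,x-y_2)[f_1(y_1),f_2(y_2),\cdot\,]\dd y,
\end{equation}
where $K(y)=\sum_{|k|\le L}4^kc_k^\chi(2^ky)$. Lemma \ref{decay}, with the cutoffs $\xi_1\chi$ and $\xi_2\chi$, gives
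\begin{equation}\label{grad}
\|\nabla K(y)\|\lesssim\sum_{k\in\mathbb Z}8^k(1+2^k|y|)^{-5}\lesssim|y|^{-3}.
\end{equation}
The same lemma shows that $K$ is integrable. Thus \eqref{kernel} makes sense for bounded functions and, by the Minkowski and H\"older inequalities, defines a continuous map $L^q\times L^q\to L^{q/2}$. Proposition \ref{banach} with exponents $(q,q,(q/2)')$, duality and density bound its norm independently of $L$:
\begin{equation}\label{Lq}
\|T(g_1,g_2)\|_{q/2}\lesssim\|g_1\|_q\|g_2\|_q,\qquad g_j\in L^q(\R;\X_j).
\end{equation}

\subsection{The decomposition}
Denote the right side of \eqref{key} by $W$. The open set $\Omega_j=\{Mf_j>1\}$ has finite measure, so it is a disjoint union of a family $\mathcal I_j$ of bounded open intervals. The endpoints of $I\in\mathcal I_j$ lie outside $\Omega_j$, and therefore $\int_I\|f_j\|\le|I|$.

Let $g_j$ equal $f_j$ outside $\Omega_j$, and equal the mean of $f_j$ over $I$ on each $I\in\mathcal I_j$. Put $b_j=f_j-g_j$. Then $b_j$ vanishes outside $\Omega_j$, and
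\begin{equation}\label{CZ}
\|g_j\|\le\min(1,Mf_j),\qquad\int_Ib_j=0,\qquad\int_I\|b_j\|\le2|I|\quad(I\in\mathcal I_j).
\end{equation}
The set $E=\bigcup_{I\in\mathcal I_1\cup\mathcal I_2}3I$ has measure at most $3|\Omega_1|+3|\Omega_2|\le3W$. We split
\[
T(f_1,f_2)=T(g_1,g_2)+T(b_1,f_2)+T(g_1,b_2).
\]
By Chebyshev's inequality, \eqref{Lq} and \eqref{CZ},
\begin{equation}\label{good}
\big|\{\|T(g_1,g_2)\|>\tfrac12\}\big|\lesssim\|g_1\|_q^{q/2}\|g_2\|_q^{q/2}\le\|g_1\|_q^q+\|g_2\|_q^q\le W.
\end{equation}

Now let $I\in\mathcal I_1$ have center $x_I$, and let $x\notin E$. Every $y\in I$ satisfies $|x-y|\ge\frac23|x-x_I|$. As $b_1$ has mean zero on $I$, we may subtract $K(x-x_I,x-y_2)$ from the kernel in \eqref{kernel}. Then \eqref{grad} and \eqref{CZ} give
\[
\|T(b_1\mathbf 1_I,f_2)(x)\|\lesssim|I|^2\int_\R\frac{\|f_2(y_2)\|}{(|x-x_I|+|x-y_2|)^3}\dd y_2\lesssim\frac{|I|^2}{|x-x_I|^2}\,Mf_2(x).
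\]
Here $Mf_2(x)\le1$, because $x\notin\Omega_2$. Integrating over $x\notin E$ and summing over $I$, we obtain
\[
\int_{\R\setminus E}\|T(b_1,f_2)\|\dd x\lesssim\sum_{I\in\mathcal I_1}\int_{\R\setminus3I}\frac{|I|^2}{|x-x_I|^2}\dd x\lesssim|\Omega_1|\le W.
\]
Since $Mg_1\le1$ everywhere, the same argument in the second variable gives
\[
\int_{\R\setminus E}\|T(g_1,b_2)\|\dd x\lesssim|\Omega_2|\le W.
\]
By Chebyshev's inequality, the set of $x\notin E$ at which $\|T(b_1,f_2)+T(g_1,b_2)\|>\frac12$ has measure $\lesssim W$. Together with \eqref{good} and $|E|\le3W$, this proves \eqref{key}. \qed

\end{document}
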